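\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\sl #2}\smallskip}

\begin{document}

\title[Potential wells without positive solutions]{Potential wells without positive solutions for the Pucci operators in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions, decaying at infinity, of
\[
-\cM^\pm_{\lambda,\Lambda}(D^2u)+V(x)u=u^p\quad\text{in }\RN .
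\]
For the Laplacian and subcritical $p$, a solution exists whenever $V$ is a potential well or tends to infinity. We prove that both statements are false for the Pucci operators, for every $N\ge2$ and every $\lambda<\Lambda$. The counterexamples are smooth, and are small perturbations of a constant and of a harmonic potential. In a class of axially symmetric wells whose depth is comparable to $|x|^{-\sigma}$ we find the exact threshold: every well in the class admits a solution if and only if $\sigma>1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq:main}
-\cM(D^2u)+V(x)u=u^p\ \text{ in }\RN,\quad u>0\ \text{ in }\RN,\quad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $\cM$ is one of the Pucci operators $\cM^\pm=\cM^\pm_{\lambda,\Lambda}$. If $\mu_i$ are the eigenvalues of a symmetric matrix $M$, then
\[
\cM(M)=\alpha\sum_{\mu_i>0}\mu_i+\beta\sum_{\mu_i<0}\mu_i,\qquad
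(\alpha,\beta)=\begin{cases}(\Lambda,\lambda)&\text{for }\cM^+,\\(\lambda,\Lambda)&\text{for }\cM^-.\end{cases}
\]
For smooth $V$, viscosity solutions of \eqref{eq:main} are classical \cite{CC}.

When $\lambda=\Lambda$ and $p$ is subcritical, there are two basic existence theorems for potentials with $\inf V>0$. A solution exists if $V$ is a well, that is, $V\le\lim_{|x|\to\infty}V<\infty$, and also if $V(x)\to\infty$ as $|x|\to\infty$. They are due to Lions \cite{Li} and Rabinowitz \cite{Ra}, and their proofs are variational.

When $\lambda<\Lambda$, radial solutions are studied in \cite{FQ03,FQ04,FQT,GLP}, and bounded domains in \cite{QS,RMV}. Felmer and Ikoma \cite{FI} asked how far the semilinear theory extends to \eqref{eq:main} with a nonconstant potential, and they treated $N=1$ with general nonlinearities. They proved existence for wells which are monotone on each half-line and approach their limit at a sufficiently fast exponential rate. They also proved nonexistence for nonconstant monotone potentials. Both results agree with the semilinear case. They used degree theory with a view to further applications, although the one-dimensional equation has a hidden variational structure.

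We show that for $N\ge2$ neither of the two basic theorems survives. Throughout the paper we assume
\begin{equation}\label{eq:p}
N\ge2,\quad 0<\lambda<\Lambda,\quad p>1,\quad (\tilde N-2)p\le\tilde N,\qquad \tilde N:=1+\tfrac{\beta}{\alpha}(N-1).
\end{equation}
In this range Cutr\`\i{} and Leoni \cite{CL} proved the following.
\begin{enumerate}
\item[(L)] The inequality $\cM(D^2u)+u^p\le0$ has no positive solution in $\RN$.
\end{enumerate}
Write $x=(x_1,x')$ and $\la x\ra=(1+|x|^2)^{1/2}$. We consider the conditions
\begin{enumerate}
\item[(V1)] $V\in C^\infty(\RN)$ and $V_0:=\inf V>0$.
\item[(V2)] $V$ depends only on $x_1$ and $|x'|$, and is nondecreasing in $|x'|$.
\item[(V3)] The function $\la x\ra^\sigma(1-V(x))$ has a positive infimum and is bounded together with each of its derivatives. Here $\sigma>0$.
\end{enumerate}
Under (V3), $V$ is a well with limit $1$. Our main results are the next two theorems.

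\begin{teo}\label{th:well}
Let $0<\sigma\le1$. There is a potential satisfying \emph{(V1)--(V3)} for which \eqref{eq:main} has no solution. For any $j$, it can be chosen with $\|V-1\|_{C^j(\RN)}$ arbitrarily small.
\end{teo}

\begin{teo}\label{th:trap}
For every $\eta>0$ there are $\e>0$ and a potential satisfying \emph{(V1)}, \emph{(V2)} and
\[
(1-\eta)(1+\e^2|x|^2)\le V(x)\le1+\e^2|x|^2\quad\text{in }\RN
\]
for which \eqref{eq:main} has no solution.
\end{teo}

The range of $\sigma$ in Theorem \ref{th:well} is optimal.

\begin{teo}\label{th:ex}
If $V$ satisfies \emph{(V1)--(V3)} with $\sigma>1$, then \eqref{eq:main} has a solution.
\end{teo}

\begin{rem}
(i) In Theorems \ref{th:well} and \ref{th:trap}, no symmetry, bound or decay rate is imposed on $u$, and $\Lambda/\lambda$ may be arbitrarily close to $1$. For the Laplacian, the same potentials admit solutions by \cite{Li,Ra}.

(ii) The upper bound on $p$ is used only to exclude bounded positive entire solutions of $\cM(D^2u)+u^p=0$. The theorems hold for every $p>1$ with this property.

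(iii) Theorem \ref{th:ex} needs neither smallness of $1-V$ nor symmetry or monotonicity in $x_1$. It does use (V2), and we do not treat general nonsymmetric wells with $\sigma>1$.
\end{rem}

We now comment on the proofs. Suppose that $V$ is locally close to $1+\delta W$ with $\delta$ small. Seen from $x_1=-\infty$, a solution begins with a bump close to the ground state $U$ of the equation with $V\equiv1$. As in the reduction method of Floer and Weinstein \cite{FW}, the potential exerts a force
\[
\delta Q_1(W)+\delta^2Q_2(W)
\]
on this bump in the direction $e_1$. The term $Q_1$ is a derivative with respect to the position of the bump, as in the variational case. The term $Q_2$ is not. We construct a chevron pattern $W$, periodic in $x_1$, such that $Q_1=0$ and $Q_2\ge c>0$ at every position. This resembles the ratchet effect in physics \cite{Re}. If $\delta\approx|x|^{-\sigma}$, the ratchet has size $|x|^{-2\sigma}$ and the attraction of the well has size $|x|^{-\sigma-1}$. This explains the threshold $\sigma=1$.

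There are two main difficulties. First, $\cM$ is not differentiable at $D^2U$ on the sphere where $U''=0$, so the expansion needs an interior layer. Second, we know nothing about the part of the solution ahead of the first bump. Proposition \ref{pr:key} shows that this part cannot balance a forward force. The attraction between positive bumps is familiar in variational problems \cite{KW}, but here it has to be proved without an energy. The same proposition gives the a priori estimate for Theorem \ref{th:ex}, whose proof follows the degree scheme of \cite{dFLN,FI}.

Section \ref{s:pre} contains the preliminaries and the statement of Proposition \ref{pr:key}. Assuming it, we prove the theorems in Sections \ref{s:non} and \ref{s:ex}. The proposition is proved in Section \ref{s:key}, and Appendix \ref{s:A} deals with the constant potential.

\section{Preliminaries}\label{s:pre}

We write $r=|x|$, $\hat x=x/r$ and $s=|x'|$. A function is \emph{axial} if it depends only on $(x_1,s)$. Set
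\[
\cF_V(u)=\cM(D^2u)-Vu+u_+^p,\qquad b=\beta(N-1),\qquad\kappa=\alpha^{-1/2},
\]
and let $\fm(t)=\alpha t$ for $t\ge0$ and $\fm(t)=\beta t$ for $t<0$. We start with the constant potential.

\begin{prop}\label{pr:U}
For $V\equiv1$, problem \eqref{eq:main} has a solution $U$, unique up to translations. It is radial, $U'<0$ for $r>0$, and the following hold.
\begin{enumerate}
\item[(i)] The function $h:=\fm(U'')=U-U^p-bU'/r$ has exactly one zero $r_0$, and $h_0:=h'(r_0)>0$.
\item[(ii)] As $r\to\infty$, $U$, $-U'$ and $U''$ are comparable to $r^{-(\tilde N-1)/2}e^{-\kappa r}$.
\item[(iii)] Let $a(r)=\beta$ for $r<r_0$ and $a(r)=\alpha$ for $r>r_0$. The equation $aw''+bw'/r+(pU^{p-1}-1)w=0$ has no nontrivial solution which is regular at $0$ and tends to $0$ at infinity.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{s:A}.

For a symmetric matrix $M$, let $A(M)$ be equal to $\alpha$ on the eigenspaces of the positive eigenvalues of $M$ and to $\beta$ on the others. Then $\cM(M)=A(M):M$. Moreover, $A(M)$ is a subgradient of the convex function $\cM^+$, respectively a supergradient of the concave function $\cM^-$. Hence
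\begin{equation}\label{eq:lin}
\begin{gathered}
\cF_V(u)-\cF_V(\hat u)=A:D^2(u-\hat u)+q\,(u-\hat u),\\
A=\int_0^1A\big(D^2(tu+(1-t)\hat u)\big)dt,\quad q=p\int_0^1(tu+(1-t)\hat u)_+^{p-1}dt-V.
\end{gathered}
\end{equation}
If $M$ is invertible, then $|A(M+H)-A(M)|\le C|M^{-1}||H|$ for all $H$. By Proposition \ref{pr:U}, for $r\ge r_0+1$ this gives
\begin{equation}\label{eq:gap}
|A(D^2U+H)-A(D^2U)|\le Cr|H|/U .
\end{equation}
We freely use the maximum principle, the Krylov--Safonov estimates and the Evans--Krylov estimate \cite{CC,GT}.

\begin{lema}\label{le:basic}
\emph{(i)} If $u>0$ and $|V|+|\cF_V(u)|\le C_0$ in $B_2$, then $u\le C$ in $B_1$. If also $\cF_V(u)=0$ and $|\nabla V|\le C_0$, then $\|u\|_{C^{2,\theta_0}(B_{1/2})}\le Cu(0)$, where $\theta_0=\theta_0(N,\lambda,\Lambda)>0$.

\emph{(ii)} If $V$ satisfies \emph{(V1)}, \emph{(V2)} and is not independent of $s$, then every solution of \eqref{eq:main} is axial and strictly decreasing in $s$.
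\end{lema}

\begin{proof}
The first bound follows from (L) by blow-up and the doubling lemma of \cite{PQS}. The second follows from the Harnack and Evans--Krylov estimates.

Part (ii) is the usual moving plane argument \cite{LN,DS}. Let $e\perp e_1$ be a unit vector, and let $x^\mu$ be the reflection of $x$ in $\{x\cdot e=\mu\}$, where $\mu\ge0$. By (V2) and \eqref{eq:lin}, $w=u(x^\mu)-u(x)$ satisfies $A:D^2w+qw\le0$ in $\{x\cdot e>\mu\}$. Also $q<0$ wherever $w<0$ and $u$ is small. The plane cannot stop at some $\mu>0$, since $V$ would then be periodic in the direction $e$, and hence independent of $s$.
\end{proof}

Next we study the linearization at $U$. Put $S=\{r=r_0\}$, $Z=-\partial_1U$, $A_0=A(D^2U)$ and $q_0=pU^{p-1}-1$. Then
\[
L:=A_0:D^2+q_0=a(r)\partial_r^2+\frac br\partial_r+\frac{\beta}{r^2}\Delta_{S^{N-1}}+q_0,\qquad LZ=0.
\]
Let $\rho=r^{N-1}$ for $r\le r_0$ and $\rho=r_0^{N-\tilde N}r^{\tilde N-1}$ for $r\ge r_0$, and set $\omega=\rho/(ar^{N-1})$. Since $\rho'/\rho=b/(ar)$, we have $\omega Lv=\operatorname{div}(\omega A_0\nabla v)+\omega q_0v$. Thus $L$ is symmetric for
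\[
(v,w):=\int_{\RN}vw\,\omega\,dx .
\]
Let $\e_0>0$ be small and define $R_0$ by $U(R_0)=\e_0$. We assume $p(2\e_0)^{p-1}\le1/2$ and $R_0>r_0+1$. Let $\ell$ be one of the functionals
\begin{equation}\label{eq:ell}
\ell(v)=v(R_0e_1)-v(-R_0e_1)\qquad\text{or}\qquad\ell(v)=v(-R_0e_1).
\end{equation}
In both cases $\ell(Z)\ne0$. Let $\cB$ be the space of smooth axial functions each of whose derivatives grows at most polynomially. A subset of $\cB$ is \emph{bounded} if these bounds are uniform on it. For $W\in\cB$ put
\[
Q_1(W)=-(WU,Z).
\]

\begin{lema}\label{le:L}
Let $0<\kappa'<\kappa$.

\emph{(i)} An axial solution $v\in H^2_{\rm loc}$ of $Lv=0$ with $|v|\le Ce^{\kappa'r}$ is a multiple of $Z$.

\emph{(ii)} For $W\in\cB$ there is a unique bounded axial solution $v=v_W$ of
\[
Lv=WU+Q_1(W)Z/(Z,Z),\qquad\ell(v)=0.
\]
It is $C^1$ and is smooth up to $S$ from each side. For every $j$ we have $|D^jv|\le C_je^{-\kappa'r}$ off $S$, uniformly for $W$ in bounded sets.

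\emph{(iii)} Let $v\in H^2_{\rm loc}$ be bounded and axial, with $\ell(v)=0$ and $Lv=0$ for $s<r_0+2$. Then, for every $j$,
\[
\|e^{\kappa r/2}(|v|+|D^2v|)\|_{L^2}+\|v\|_{C^j(B_{r_0+1}\setminus S)}\le C_j\sup e^{3\kappa r/4}|Lv|.
\]
\end{lema}

\begin{proof}
The operator $L$ is self-adjoint in $L^2(\omega\,dx)$, and its essential spectrum lies in $(-\infty,-1]$. Decompose in spherical harmonics. In degree $0$ there is no kernel, by Proposition \ref{pr:U}(iii). In degree $1$ the solution $U'$ does not change sign, so $0$ is the top eigenvalue and is simple. Consequently $L$ is negative in higher degrees. The axial kernel is therefore $\R Z$.

For large $r$, the functions $e^{\pm\kappa''r}$ with $0<\kappa''<\kappa$ are strict supersolutions. By comparison, a solution as in (i) decays exponentially, and (i) follows. The Fredholm alternative gives $v_W$. The usual energy estimate with weight $e^{2\kappa'r}$ applies because $\alpha\kappa'^2<1$, and it gives the weighted bounds. Since $L$ commutes with rotations, local energy estimates near $S$ control all angular derivatives in $H^1$. The equation then controls the radial derivatives on each side of $S$. Away from $S$ the coefficients are smooth. This proves (ii) and (iii).
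\end{proof}

The next two lemmas identify the first bump of a solution.

\begin{lema}\label{le:inst}
Write $x=(y,t)\in\R^d\times\R^{N-d}$ with $0\le d<N$. If $d=0$, let $\bar u\equiv1$. If $d\ge1$, let $\bar u(y)$ be a positive, radially decreasing solution of $\cF_1(\bar u)=0$ in $\R^d$ which tends to $0$. Then there are no functions $u_n>\hat u_n$ and $V_n$, defined on balls exhausting $\RN$, such that
\[
u_n,\hat u_n\to\bar u\ \text{in }C^2_{\rm loc},\qquad V_n\to1\ \text{in }C_{\rm loc},\qquad\cF_{V_n}(u_n)\le\cF_{V_n}(\hat u_n).
\]
\end{lema}

\begin{proof}
Suppose they exist. By \eqref{eq:lin}, $z_n=u_n-\hat u_n>0$ satisfies $L_nz_n\le0$, where $L_n=A_n:D^2+q_n$. Since $A(M):M=\cM(M)$, we have locally uniformly
\[
L_n(\bar u-\tfrac12)\to(p-1)\bar u^p-\tfrac p2\bar u^{p-1}+\tfrac12\ge\tfrac12-2^{-p}=:2\gamma>0.
\]
Let $\Omega=\{\bar u>\frac12\}\times\{|t|<T\}$, $\chi=(1-|t|^2/T^2)^2$ and $\Psi=(\bar u-\frac12)\chi$. A direct computation gives $\cM^-(D^2\chi)\ge-CT^{-2}\chi$. Hence, for a large fixed $T$ and large $n$,
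\[
L_n\Psi\ge\gamma\chi-g_n\ \text{ in }\Omega,\qquad g_n=2|A_n\nabla\bar u\cdot\nabla\chi|.
\]
If $d=0$, then $g_n=0$. If $d\ge1$, then $D_y^2\bar u$ is invertible except on one sphere in $\R^d$, by Step 2 of Appendix \ref{s:A}. At the other points, every limit of $A_n$ commutes with $D^2\bar u$, so it preserves the kernel $\{0\}\times\R^{N-d}$. Thus $g_n$ is bounded and tends to $0$ locally uniformly off a closed null set.

Let $\mu_n=\max_{\overline\Omega}\Psi/z_n$ and $w_n=\mu_nz_n-\Psi1_\Omega$. Then $w_n\ge0$, and $w_n$ vanishes at a point of $\Omega$. In a fixed large ball,
\[
\cM^-(D^2w_n)-Cw_n\le(g_n-\gamma\chi)1_\Omega
\]
in the viscosity sense. Indeed, a function touching $w_n$ from below on $\partial\Omega$ also touches $\mu_nz_n$ from below. The weak Harnack inequality shows that $w_n\to0$ in measure in $\Omega$. On a small ball in $\Omega$ away from the null set, however, the right-hand side is at most a negative constant. Comparison with a paraboloid gives $w_n\ge c>0$ on a smaller ball, a contradiction.
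\end{proof}

\begin{lema}\label{le:bump}
Let $V_n$ satisfy \emph{(V2)}, and let $u_n>0$ be axial solutions of $\cF_{V_n}(u_n)=0$ which are strictly decreasing in $s$. Suppose that $R_n\to\infty$, that the $V_n$ are uniformly Lipschitz on $B_{R_n}$, that $\sup_{B_{R_n}}|V_n-1|\to0$, and that
\[
u_n(0)=\e_0,\qquad u_n\le2\e_0\ \text{ in }B_{R_n}\cap\{x_1\le0\}.
\]
Then a subsequence converges to $U(\cdot-R_0e_1)$ in $C^2_{\rm loc}$.
\end{lema}

\begin{proof}
By Lemma \ref{le:basic}, a subsequence converges to a bounded positive solution $u$ of $\cF_1(u)=0$. Since $u\le2\e_0$ for $x_1\le0$, comparison gives $u\le Ce^{\mu x_1}$ for some $\mu>0$.

The limit $\bar u(x_1)=\lim_{s\to\infty}u$ solves $\fm(\bar u'')=\bar u-\bar u^p$ and tends to $0$ at $-\infty$. Suppose $\bar u\not\equiv0$. By conservation of energy, $\bar u$ is even and decreasing about some point and tends to $0$. Along a diagonal subsequence and for suitable $s_n\to\infty$, both $u_n(\cdot+s_ne_2)$ and $u_n(\cdot+(s_n+1)e_2)$ converge to $\bar u$. By (V2), this contradicts Lemma \ref{le:inst} with $d=1$. Hence $\bar u\equiv0$, and $u$ tends to $0$ at infinity in every half-space $\{x_1\le t\}$.

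We can therefore move the planes $\{x_1=t\}$ from $-\infty$. Either $u$ is symmetric about one of them, or $u$ is strictly increasing in $x_1$. In the second case, $\lim_{x_1\to\infty}u$ is a positive, radially nonincreasing solution in $\R^{N-1}$, and its limit at infinity is $0$ or $1$. Suitable translates of the pair $u>u(\cdot-e_1)$ then contradict Lemma \ref{le:inst} with $d=N-1$ or $d=0$. So the first case holds, $u$ tends to $0$ at infinity, and $u$ is a translate of $U$. The normalization determines the translation.
\end{proof}

We now construct approximate solutions to second order. Given $W\in\cB$, let $v=v_W$. The equation for $v$ shows that $a(r)v_{rr}$ is Lipschitz across $S$. Its trace $v_*(\hat x)$ on $S$ is smooth. Fix a cutoff function $\chi(r)$ which equals $1$ near $r_0$ and is supported in a small neighborhood of $r_0$. Put $\gamma_0=1/\alpha-1/\beta$ and
\[
y_0=\frac{\gamma_0}{2h_0}\chi\,v_*^2\,(r-r_0)_+,\qquad
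\mathcal Q(H)=(\alpha-\beta)\frac{|H\hat x|^2-(H\hat x\cdot\hat x)^2}{U''-U'/r}\,1_{\{r>r_0\}}.
\]
Here $\mathcal Q$ is the quadratic term in the Taylor expansion of $\cM$ at $D^2U$, off $S$. Indeed, for $r>r_0$, $\cM$ is locally $\beta$ times the trace plus $\alpha-\beta$ times the simple largest eigenvalue. For $r<r_0$ it is locally linear. Define, pointwise off $S$,
\begin{equation}\label{eq:E}
E(W)=\mathcal Q(D^2v)+\tfrac12p(p-1)U^{p-2}v^2-Wv+Ly_0,
\end{equation}
and set $Q_2(W)=(E(W),Z)$. Then $Q_2$ is a quadratic form on $\cB$, bounded on bounded sets.

\begin{lema}\label{le:app}
For $W\in\cB$ and small $\delta>0$ there is an axial $\tilde U\in W^{2,\infty}(\RN)$ such that $\ell(\tilde U)=\ell(U)$,
\[
|\tilde U-U|+|D^2(\tilde U-U)|\le C\delta e^{-\kappa'r}\quad\text{for each }\kappa'<\kappa,
\]
and
\[
\cF_{1+\delta W}(\tilde U)=\delta Q_1(W)Z/(Z,Z)+\delta^2E_\delta\quad\text{a.e.},
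\]
where $|E_\delta|\le C$ and $(E_\delta,Z)\to Q_2(W)$ as $\delta\to0$. All this is uniform for $W$ in bounded sets.
\end{lema}

\begin{proof}
Let $t=r-r_0$, $z=h_0t+\delta v_*$ and $\tilde U=U+\delta v+y$, where
\[
y=\frac{\gamma_0\chi}{6h_0^2}\Big[z_+^3-(h_0t)_+^3-3\delta v_*(h_0t)_+^2\Big].
\]
Then $y\in C^{1,1}$, and $y/\delta^2\to y_0$ in $C^2_{\rm loc}$ off $S$. In the variables $(t,\hat x)$, all derivatives of $y$ of order at most $2$ are $O(\delta^2)$, except $y_{rr}$. We also have $y_{rr}=O(\delta^2)$ for $|t|\ge C\delta$, whereas for $|t|\le C\delta$,
\[
y_{rr}=\gamma_0(z_+-z1_{\{t>0\}})=\fm^{-1}(z)-z/a(r)=O(\delta).
\]
Near $S$, the largest eigenvalue of $D^2U+H$ is $U''+H\hat x\cdot\hat x+O(|H|^2)$, and the other eigenvalues are negative. Therefore
\begin{multline*}
\cM(D^2\tilde U)-\cM(D^2U)-\delta A_0:D^2v\\
=\fm(U''+\delta v_{rr}+y_{rr})-a(U''+\delta v_{rr})+O(\delta^2).
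\end{multline*}
For $|t|\le C\delta$ we have $a(U''+\delta v_{rr})=z+O(\delta^2)$, so the argument of $\fm$ is $\fm^{-1}(z)+O(\delta^2)$. For $|t|\ge C\delta$ with $C$ large, that argument has the sign of $t$. In both cases the right-hand side is $O(\delta^2)$.

Away from $S$, by \eqref{eq:gap}, the Taylor remainders of $\cM$ and of $u_+^p$ are bounded by $C\delta^2+C\delta^2\la x\ra e^{-2\kappa'r}/U$. This is $O(\delta^2)$ if $\kappa'>\kappa/2$. Thus $E_\delta$ is bounded. Taylor's formula gives $E_\delta\to E(W)$ locally uniformly off $S$, and dominated convergence completes the proof.
\end{proof}

The following proposition is the main tool for all three theorems.

\begin{prop}\label{pr:key}
Let $\e_0$ be small enough, depending only on $N,\lambda,\Lambda,p$. Then there are no sequences $u_n$, $V_n$, $W_n$ and $\delta_n\downarrow0$ with the properties below, where $\mathbf B_n=\{r<(\log\delta_n)^2\}$.
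\begin{enumerate}
\item[(a)] $u_n>0$ is axial and nonincreasing in $s$, $\cF_{V_n}(u_n)=0$, $u_n\to U$ in $C^2_{\rm loc}$, and $\ell(u_n)=\ell(U)$. For some fixed $R$, $u_n\le2\e_0$ in $\mathbf B_n\cap\{x_1\le-R\}$.
\item[(b)] $(W_n)$ is bounded in $\cB$. On $\mathbf B_n$, the $V_n$ are uniformly Lipschitz and $|V_n-1-\delta_nW_n|\le o(\delta_n^2)\la x\ra^2$.
\item[(c)] $\tau_n:=\delta_nQ_1(W_n)+\delta_n^2Q_2(W_n)\ge c\,\delta_n^2$ for some $c>0$.
\end{enumerate}
\end{prop}

\section{Proofs of Theorems \ref{th:well} and \ref{th:trap}}\label{s:non}

In this section $\ell$ is the first functional in \eqref{eq:ell}. We begin with the construction of the ratchet. Write $\Gamma_\xi=\Gamma(\cdot+\xi e_1)$.

\begin{prop}\label{pr:rat}
There are $c>0$ and a smooth axial function $\Gamma\ge1$, bounded with all its derivatives, periodic in $x_1$ and nonincreasing in $s$, such that
\[
Q_1(\Gamma_\xi)=0,\qquad Q_2(\Gamma_\xi)\ge c\qquad\text{for all }\xi\in\R.
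\]
\end{prop}

\begin{proof}
Write $(x_1,s)=r(\cos\psi,\sin\psi)$ with $0\le\psi\le\pi$. For $s>r_0$ and $0\le\varphi\le\pi$, put
\begin{gather*}
I(s,\varphi)=(\alpha-\beta)\int_\R\frac{U^2Z\omega}{U''-U'/r}\,P(\psi-\varphi)\,dx_1,\\
P(t)=\frac{\cos^2t\,\sin^2t}{(\alpha\cos^2t+\beta\sin^2t)^2}.
\end{gather*}
Fix $s_0>r_0+2$.

\step{1}{There are $\varphi\ne\pi/2$ and $s_1>s_0$ such that $I(\cdot,\varphi)>0$ on $[s_0,s_1]$.}

Since $P$ is even and $\pi$-periodic, $\int_0^\pi P(\psi-\varphi)\sin2\varphi\,d\varphi=\hat P\sin2\psi$, where
\[
\hat P=2\int_0^{\pi/4}\big(P(t)-P(\tfrac\pi2-t)\big)\cos2t\,dt .
\]
This integrand has the strict sign of $\beta-\alpha$, so $\hat P\ne0$. Moreover, $Z\sin2\psi=2|U'|\cos^2\psi\sin\psi\ge0$. It follows that $\int_0^\pi I(s_0,\varphi)\sin2\varphi\,d\varphi\ne0$. Reflection in $x_1$ gives $I(s,\pi-\varphi)=-I(s,\varphi)$. Hence $I(s_0,\varphi)>0$ for some $\varphi$, necessarily different from $\pi/2$, and the claim follows by continuity.

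\medskip

Let $\mathcal Z$ be a three-dimensional complex subspace of $C_c^\infty((s_0,s_1);\mathbf C)$, with the $L^2$ norm. For $\zeta\in\mathcal Z$ and $k\ge1$, set
\[
W_\zeta=\operatorname{Re}\big(\zeta(s)e^{ik\Theta}\big),\qquad\Theta=x_1\cos\varphi+s\sin\varphi .
\]

\step{2}{There is $c>0$ such that, for large $k$, $Q_2(W_\zeta)\ge c$ whenever $\|\zeta\|=1$ and $Q_1(W_\zeta)=0$.}

Let $\mathbf n=\nabla\Theta$, a unit vector which makes the angle $\psi-\varphi$ with $\hat x$. The coefficients of $L$ are smooth on the support of $W_\zeta$. Take the two-scale corrector $v^0=-k^{-2}W_\zeta U/(A_0\mathbf n\cdot\mathbf n)$. Then
\[
D^2v^0=\frac{W_\zeta U}{A_0\mathbf n\cdot\mathbf n}\,\mathbf n\otimes\mathbf n+O(k^{-1}U),\qquad Lv^0=W_\zeta U+O(k^{-1}U).
\]
Also $v^0=0$ for $s\le s_0$, so $\ell(v^0)=0$. By Lemma \ref{le:L}(iii), $v_{W_\zeta}-v^0$ is $O(1/k)$ in the norms which appear there. The factor $|Z|\omega/U$ grows at most polynomially. Hence the last three terms in \eqref{eq:E} contribute $O(1/k)$ to $Q_2$, and
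\[
Q_2(W_\zeta)=(\alpha-\beta)\int_{\RN}\frac{U^2Z\omega}{U''-U'/r}\,P(\psi-\varphi)\,W_\zeta^2\,dx+O(1/k).
\]
Now $W_\zeta^2=\frac12|\zeta|^2+\frac12\operatorname{Re}(\zeta^2e^{2ik\Theta})$. By the Riemann--Lebesgue lemma,
\[
Q_2(W_\zeta)=\tfrac12|S^{N-2}|\int_{s_0}^{s_1}|\zeta(s)|^2I(s,\varphi)s^{N-2}\,ds+o(1),
\]
uniformly on the compact unit sphere of $\mathcal Z$. Step 1 gives the claim.

\step{3}{Conclusion.}

Fix such a $k$. Choose a smooth nonincreasing $\Gamma^0(s)\ge1$ which is constant near $0$ and near infinity, with $(\Gamma^0)'<0$ on $[s_0,s_1]$. Since $\Gamma^0$ is even in $x_1$, we have $Q_1(\Gamma^0)=0$. By uniqueness $v_{\Gamma^0}$ is even in $x_1$, so $E(\Gamma^0)$ is even and $Q_2(\Gamma^0)=0$.

Let $B$ be the symmetric bilinear form associated with $Q_2$. The conditions
\[
Q_1(W_\zeta)=Q_1(W_{i\zeta})=0,\qquad B(\Gamma^0,W_\zeta)=B(\Gamma^0,W_{i\zeta})=0
\]
are two complex linear equations on $\mathcal Z$. So they have a solution with $\|\zeta\|=1$. A translation in $x_1$ multiplies $\zeta$ by a complex number of modulus one, and this preserves the conditions. Therefore $\Gamma=K_0\Gamma^0+W_\zeta$ satisfies $Q_1(\Gamma_\xi)=0$ and $Q_2(\Gamma_\xi)\ge c$ for all $\xi$ and all $K_0$. For large $K_0$, we have $\Gamma\ge1$ and $\partial_s\Gamma\le0$.
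\end{proof}

\begin{proof}[Proof of Theorem \ref{th:well}]
Set
\[
V_n(x)=1-n\,(n^{4/\sigma}+|x|^2)^{-\sigma/2}\,\Gamma(x).
\]
For large $n$, $V_n$ satisfies (V1)--(V3), and $V_n\to1$ in every $C^j(\RN)$. Suppose that \eqref{eq:main} has a solution $u_n$ for infinitely many $n$.

By Lemma \ref{le:basic}, $u_n$ is axial and strictly decreasing in $s$. Since $\max u_n^{p-1}\ge\inf V_n$, there is a smallest $t_n$ with $u_n(t_ne_1)=\e_0$. Lemma \ref{le:bump} gives, along a subsequence, $u_n(\cdot+\xi_ne_1)\to U$ with $\xi_n=t_n+R_0$. Since $\ell(\partial_1U)\ne0$, we can change $\xi_n$ by $o(1)$ so that $\ell(u_n(\cdot+\xi_ne_1))=0=\ell(U)$.

Let $T_n=(n^{4/\sigma}+\xi_n^2)^{1/2}$ and $\delta_n=nT_n^{-\sigma}\le1/n$. Since $\sigma\le1$, we have $T_n\ge n/\delta_n$. For $|x|\le T_n/2$ it follows that
\[
|V_n(x+\xi_ne_1)-1+\delta_n\Gamma_{\xi_n}(x)|\le C\delta_n|x|/T_n\le C\delta_n^2|x|/n .
\]
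By Proposition \ref{pr:rat}, the translated sequences satisfy (a)--(c) of Proposition \ref{pr:key} with $W_n=-\Gamma_{\xi_n}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trap}]
Let $\e=n^{-3}$, $\mu(t)=(1+\e^2t^2)^{1/2}$ and
\[
V_n(x)=\mu(x_1)^2\Big[1-\frac1n\,\Gamma\Big(\int_0^{x_1}\mu(t)\,dt,\ \mu(x_1)x'\Big)\Big]+\e^2|x'|^2 .
\]
For large $n$, $V_n$ satisfies (V1), (V2) and the required bounds. Suppose that there is a solution $u_n$ for infinitely many $n$. It is axial and strictly decreasing in $s$. At its maximum point, $u_n^{p-1}\ge V_n\ge\mu(x_1)^2/2$. Hence there is a smallest $t_n$ with $u_n(t_ne_1)=\e_0\mu(t_n)^{2/(p-1)}$. Put $\mu_n=\mu(t_n)$ and
\[
\hat u_n(x)=\mu_n^{-2/(p-1)}u_n(t_ne_1+x/\mu_n),\qquad\hat V_n(x)=\mu_n^{-2}V_n(t_ne_1+x/\mu_n).
\]
Then $\cF_{\hat V_n}(\hat u_n)=0$ and $\hat u_n(0)=\e_0$. Since $|\mu'|\le\e$ and $\mu_n\ge1$, we have $\mu(t_n+x_1/\mu_n)/\mu_n=1+O(\e|x_1|)$. Consequently, for $r\le n$, the $\hat V_n$ are uniformly Lipschitz, $\hat u_n\le2\e_0$ where $x_1\le0$, and
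\[
\hat V_n=1-n^{-1}\Gamma_{\xi_n}+O(n^{-3}\la x\ra^2),\qquad\xi_n=\int_0^{t_n}\mu\,dt .
\]
As in the previous proof, Lemma \ref{le:bump} and a translation by $(R_0+o(1))e_1$ give sequences which contradict Proposition \ref{pr:key}, now with $\delta_n=1/n$.
\end{proof}

\section{Proof of Theorem \ref{th:ex}}\label{s:ex}

In this section $\ell$ is the second functional in \eqref{eq:ell}. Let $V^1=1-\frac12\la x\ra^{-\sigma}$ and $V^t=(1-t)V+tV^1$ for $0\le t\le1$. These potentials satisfy (V1)--(V3) uniformly, and $V^t\ge V_*:=\min\{V_0,1/2\}$. We take $\e_0$ so small that also $\e_0^{p-1}\le V_*/2$. By Lemma \ref{le:basic}, the solutions of \eqref{eq:main} with these potentials are uniformly bounded, axial and strictly decreasing in $s$.

\begin{lema}\label{le:wall}
There are $\xi_-<0<\xi_+$, with $|\xi_\pm|$ as large as we wish, such that no solution with potential $V^t$, $0\le t\le1$, satisfies
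\[
\max_{\{x_1\le\xi_-\}}u=\e_0\qquad\text{or}\qquad\max_{\{x_1\ge\xi_+\}}u=\e_0.
\]
\end{lema}

\begin{proof}
By reflection it suffices to find $\xi_-$. Let $K(r)=-\int_r^\infty\omega UU'>0$, so that $\partial_1K=-\omega UZ$. Define
\[
\Pi_t(\xi)=\int_{\RN}\big(1-V^t(x+\xi e_1)\big)K\,dx .
\]
Then $\Pi_t'(\xi)=Q_1(V^t(\cdot+\xi e_1)-1)$. By (V3), $\Pi_0(\xi)$ is comparable to $|\xi|^{-\sigma}$ as $\xi\to-\infty$. Hence there are $\xi_n\to-\infty$ with $\Pi_0'(\xi_n)\ge c|\xi_n|^{-\sigma-1}$. Direct differentiation gives the same bound for $\Pi_1'$ at every large negative $\xi$. By linearity it holds for $\Pi_t'(\xi_n)$, uniformly in $t$.

We claim that $\xi_-=\xi_n-R_0$ works for all large $n$. Otherwise, along a subsequence, there are solutions $u_n$ with potentials $V^{t_n}$ whose maximum over $\{x_1\le\xi_n-R_0\}$ equals $\e_0$. At a local maximum we have $u_n^{p-1}\ge V_*$. So the value $\e_0$ is attained at the boundary point $(\xi_n-R_0)e_1$. By Lemma \ref{le:bump}, $u_n(\cdot+\xi_ne_1)$ satisfies (a) of Proposition \ref{pr:key}.

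Put $\delta_n=|\xi_n|^{-\sigma}$ and $W_n=(V^{t_n}(\cdot+\xi_ne_1)-1)/\delta_n$. Since $|\xi_n|\le2\la x\ra\la x+\xi_ne_1\ra$, condition (V3) gives (b). Finally,
\[
\tau_n\ge c|\xi_n|^{-\sigma-1}-C|\xi_n|^{-2\sigma}\ge\delta_n^2
\]
for large $n$, because $\sigma>1$. This contradicts Proposition \ref{pr:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Choose $\mu>0$ so small that $\Phi=e^{-p\mu\la x\ra}$ satisfies $\cM^+(D^2\Phi)\le V_*\Phi/4$. Let $X$ be the Banach space of continuous functions with $\|u\|=\sup e^{\mu\la x\ra}|u|<\infty$. For $u\in X$, let $\mathcal T_t(u)$ be the unique decaying viscosity solution of
\[
-\cM(D^2w)+V^tw=u_+^p.
\]
Comparison gives $0\le\mathcal T_t(u)\le C\|u\|^p\Phi$. Together with the H\"older estimates and $p>1$, this shows that $(t,u)\mapsto\mathcal T_t(u)$ is continuous and compact, as in \cite[Section 2]{FI}. The nonzero fixed points are solutions of \eqref{eq:main}. For a small $r_1>0$, the only fixed point with $\|u\|\le r_1$ is $0$, and its index is $1$.

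First let $t=1$. Consider the solutions in $X$ of
\[
-\cM(D^2u)+V^1u=u_+^p+\vartheta(1-r^2)_+,\qquad\vartheta\ge0.
\]
By moving planes, the nonzero ones are radial and strictly decreasing. Given $C_1$, for large $\vartheta$ we have $\cM^-(D^2u)\le-C_1u$ in $B_{1/2}$. This is impossible for large $C_1$, as one sees at a maximum of $(1-4r^2)^2/u$. So $\vartheta$ is bounded, and Lemma \ref{le:basic}(i) bounds $u$.

Moreover, $u\le\e_0$ outside a fixed ball. Otherwise a sequence of solutions would converge to a radially nonincreasing function, at least $\e_0$ everywhere, whose limit at infinity must be $1$. Translates would then contradict Lemma \ref{le:inst} with $d=0$. Comparison with a multiple of $\Phi$ now bounds $\|u\|$. By homotopy in $\vartheta$, the degree of ${\rm id}-\mathcal T_1$ on large balls is $0$. Hence its degree on $\{r_1<\|u\|<r_2\}$ is $-1$ for all large $r_2$.

Take $\xi_\pm$ from Lemma \ref{le:wall}, so large that all fixed points of $\mathcal T_1$ satisfy $u<\e_0$ on $H=\{x_1\le\xi_-\}\cup\{x_1\ge\xi_+\}$. We claim that the fixed points of $\mathcal T_t$, $0\le t\le1$, with $u\le\e_0$ on $H$ are bounded in $X$. By comparison with $\Phi$, it suffices to show that $u\le\e_0$ also for $s\ge s_*$, with $s_*$ fixed. If this fails, a sequence of such solutions converges to a function whose limit $\bar u(x_1)$ as $s\to\infty$ is nonzero. This limit solves $\fm(\bar u'')=\bar u-\bar u^p$ and is at most $\e_0$ on a half-line, so it tends to $0$ at $-\infty$. As in the proof of Lemma \ref{le:bump}, this contradicts Lemma \ref{le:inst} with $d=1$.

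Thus, for large $r_2$, no $\mathcal T_t$ has a fixed point on the boundary of the open set
\[
\mathcal O=\{u\in X:\ r_1<\|u\|<r_2,\ \sup\nolimits_Hu<\e_0\}.
\]
By excision and homotopy invariance, $\deg({\rm id}-\mathcal T_0,\mathcal O,0)=-1$. This gives a solution.
\end{proof}

\section{Proof of Proposition \ref{pr:key}}\label{s:key}

We first fix the constants. By Lemma \ref{le:basic}(i) and interpolation, there is $\theta=\theta(N,\lambda,\Lambda)\in(0,1)$ such that the solutions considered below satisfy
\begin{equation}\label{eq:int}
|D^2(u-U)(x)|\le C\,(u(x)+U(x))^{1-\theta}\sup_{B_1(x)}|u-U|^\theta .
\end{equation}
Put
\[
\nu=\min\Big\{\frac14,\frac{\alpha}{2\beta}\Big\},\qquad G(x)=(1-\nu)r+\nu x_1 .
\]
Let $\eta>0$ be small, depending only on $N,\lambda,\Lambda$; it is specified in Step 5. Set $\kappa_\pm=(1\pm\eta^2)\kappa$, and require $p(2\e_0)^{p-1}\le\eta^2/4$.

Suppose that sequences satisfying (a)--(c) exist. We mostly drop the index $n$, which is always large. Let $\tilde U$ be given by Lemma \ref{le:app}, and put $\phi=u-\tilde U$ and $e=\cF_V(\tilde U)$. By \eqref{eq:lin},
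\begin{equation}\label{eq:phi}
L_n\phi:=A_n:D^2\phi+q_n\phi=-e,\qquad\ell(\phi)=0.
\end{equation}
By (b) and (c), $c\delta^2\le\tau\le C\delta$ and $\delta|Q_1(W)|\le C\tau$. We enlarge $R$ so that $U(R/2)<\e_0$ and, by Lemma \ref{le:app},
\begin{equation}\label{eq:e}
|e|\le C\tau\ \text{ in }\mathbf B_n,\qquad\int_{B_r}eZ\omega\,dx\ge\frac\tau2\quad\text{if }B_R\subset B_r\subset\mathbf B_n .
\end{equation}
We enlarge $R$ once more in Step 2.

Let $T$ be the smaller of $\kappa_-^{-1}\log(1/\tau)$ and the first $t>R$, if there is one, with $u(te_1)=2\e_0$. Then $T\to\infty$ and $B_{3T}\subset\mathbf B_n$. Define
\[
m=e^{-\kappa_-T},\qquad\Omega=\{G<T\}.
\]
We have $\tau\le m$, $\delta\le Cm^{1/2}$ and $B_T\subset\Omega\subset B_{2T}\cap\{x_1<T\}$. Every positive power of $m$ tends to $0$ faster than every negative power of $T$. By (a) and the monotonicity in $s$, both $u$ and $|\tilde U|$ are at most $2\e_0$ in $\overline\Omega\setminus B_R$. Hence
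\begin{equation}\label{eq:q}
|q_n+1|\le\eta^2/2\quad\text{in }\overline\Omega\setminus B_R .
\end{equation}

\step{1}{Suppose that on $B_2(x)$ the matrix $A_n$ is uniformly close to a matrix $\beta I+\vartheta\,\hat x\otimes\hat x$, where $\vartheta$ is measurable, lies between $0$ and $\alpha-\beta$, and vanishes for $r<r_0/2$. Then}
\begin{equation}\label{eq:H2}
\|\phi\|_{H^2(B_1(x))}\le C\big(\|\phi\|_{L^\infty(B_2(x))}+\tau\big).
\end{equation}

Let $w$ be supported in a unit ball and in $\{r>r_0/4\}$, and put $g=\beta\Delta w+\vartheta w_{rr}$. Multiply by $r^2w_{rr}$ and integrate with respect to $dr\,d\hat x$. Since $\beta+\vartheta\ge\lambda$ and
\[
\iint w_{rr}\,\Delta_{S^{N-1}}w=\iint|\nabla_{S^{N-1}}w_r|^2\ge0,
\]
we get $\|w_{rr}\|_2\le C(\|g\|_2+\|\nabla w\|_2)$. The same bound then holds for $\|\Delta w\|_2=\|D^2w\|_2$. It is trivial near the origin, and it is stable under uniformly small changes of the coefficients. Localization gives \eqref{eq:H2}.

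The hypothesis of Step 1 holds on every fixed ball, since $D^2u$ and $D^2\tilde U$ converge locally uniformly to $D^2U$.

\step{2}{We have}
\begin{equation}\label{eq:pt}
-Cm\le\phi\le Cm\,e^{\kappa_-G}\quad\text{in }\Omega .
\end{equation}

Let $M=\|\phi\|_{L^\infty(B_R)}$. On $\partial\Omega$ we have $r\ge T$, so $\phi\ge-\tilde U\ge-Cm$. By \eqref{eq:phi}--\eqref{eq:q} and the maximum principle, $\phi\ge-C(M+m)$ in $\Omega$.

For the upper bound we claim that $\hat A:D^2\phi+q_n\phi\ge-e$ in $\Omega\setminus B_R$, for a uniformly elliptic matrix $\hat A$ with
\[
\hat A\nabla G\cdot\nabla G\le\alpha+o(1).
\]
For $\cM^+$, take $\hat A=A_n\le\alpha I$ and use $|\nabla G|\le1$. For $\cM^-$, concavity allows us to take $\hat A=A(D^2\tilde U)$. By \eqref{eq:gap},
\[
|\hat A-A_0|\le T^C\delta\,e^{2(\kappa-\kappa_-)T}\to0\quad\text{in }B_{2T}\setminus B_R .
\]
With $\cos\psi=x_1/r$, the choice of $\nu$ gives
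\[
A_0\nabla G\cdot\nabla G=\alpha\big(1-\nu(1-\cos\psi)\big)^2+\beta\nu^2\sin^2\psi\le\alpha .
\]
This proves the claim.

Now $|D^2G|\le C/r$ and $\alpha\kappa_-^2\le1-\eta^2$. If $R$ is large, the function $\Phi=e^{\kappa_-G}\ge1$ therefore satisfies $\hat A:D^2\Phi+q_n\Phi\le-\eta^2\Phi/4$ in $\Omega\setminus B_R$. On $\partial\Omega$ we have $\phi\le1=m\Phi$. Hence $\phi\le C(M+m)\Phi$ in $\Omega$.

It remains to show that $M\le Cm$. Suppose that $M/m\to\infty$ along a subsequence. By the H\"older estimate and \eqref{eq:H2}, a subsequence of $\phi/M$ converges locally uniformly and weakly in $H^2_{\rm loc}$. Since $A_n\to A_0$ a.e., the limit $\phi_\infty$ satisfies $L\phi_\infty=0$. Moreover, $|\phi_\infty|\le Ce^{\kappa_-r}$ and $\ell(\phi_\infty)=0$. Lemma \ref{le:L}(i) gives $\phi_\infty=0$, which contradicts $\|\phi_\infty\|_{L^\infty(B_R)}=1$.

\medskip

We now work in the ball of radius $\varrho=(1-\eta)T/2$. Put
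\[
\Sigma=m+\max_{\partial B_\varrho}\phi_+,\qquad J(r)=\int_{B_r}(L\phi)Z\omega\,dx .
\]
By \eqref{eq:pt} and the definition of $\varrho$,
\begin{equation}\label{eq:Sig}
\Sigma\le Cm^{(1+\eta)/2},\qquad e^{\kappa\varrho}\le m^{-1/2}.
\end{equation}
The function $\phi+Cm$ is nonnegative in $\Omega$, and $L_n(\phi+Cm)=O(m)$. So the Harnack inequality applies to it. Together with the maximum principle, this gives $|\phi|\le C\Sigma$ in $B_{\varrho+2}$.

\step{3}{For $R\le r\le\varrho$,}
\begin{equation}\label{eq:J}
J(r)\le-\tau/2+Cm^{1+\theta/4}+T^C\Sigma^2 .
\end{equation}

We have $L\phi=-e+(L-L_n)\phi$. In view of \eqref{eq:e}, it suffices to estimate the second term.

In $B_{R+1}$ we have $|u-U|\le Cm^{1/2}$. By \eqref{eq:int}, $D^2u$ and $D^2\tilde U$ are within $Cm^{\theta/2}$ of $D^2U$ in $B_R$. The zero of $U''$ is simple, and the largest eigenvalue of $D^2U$ is simple near $S$. Hence $|A_n-A_0|\le Cm^{\theta/2}$ in $B_R$, except in the layer $|r-r_0|\le Cm^{\theta/2}$. It follows that
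\[
\|A_n-A_0\|_{L^2(B_R)}+\|q_n-q_0\|_{L^2(B_R)}\le Cm^{\theta/4}.
\]
Since $\|\phi\|_{H^2(B_R)}\le Cm$, the contribution of $B_R$ is at most $Cm^{1+\theta/4}$.

In $B_{\varrho+3}$, by \eqref{eq:pt} and \eqref{eq:Sig},
\[
|u-U|/U\le T^C\big(m\,e^{(\kappa+\kappa_-)\varrho}+\delta\,e^{(\kappa-\kappa_-)\varrho}\big)\le m^{\eta/3}.
\]
By \eqref{eq:int} and \eqref{eq:gap}, $A_n-A_0\to0$ uniformly in $B_{\varrho+2}\setminus B_R$. Thus \eqref{eq:H2} holds for every $x\in B_\varrho$. It bounds $\|\phi\|_{H^2(B_1(x))}$ both by $C\Sigma$ and by $Cme^{\kappa_-|x|}$. Using \eqref{eq:gap} again, and the analogous elementary bound for $q_n$, we find in $B_\varrho\setminus B_R$
\[
\big(|A_n-A_0|+|q_n-q_0|\big)|Z|\omega\le T^C\big(|D^2\phi|+|\phi|+\delta e^{-\kappa_-r}\big).
\]
So the contribution of $B_\varrho\setminus B_R$ is at most $T^C(\Sigma^2+\delta m)$. Since $\delta m\le Cm^{3/2}$, \eqref{eq:J} follows.

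\step{4}{Let $\phi_1(r)=\int_{S^{N-1}}\phi(r\hat x)\,\hat x_1\,d\hat x$ and $\Sigma_0=m\,e^{\kappa_-(1-\nu/2)\varrho}$. Then}
\begin{equation}\label{eq:phi1}
-C\Sigma_0\le\phi_1(\varrho)\le Cm+Y\big(-\tau/2+Cm^{1+\theta/4}+T^C\Sigma^2\big),
\end{equation}
{\sl where $T^{-C}e^{\kappa\varrho}\le Y\le T^Ce^{\kappa\varrho}$.}

\smallskip

Since $Z=|U'|\hat x_1$ and $LZ=0$, Green's formula gives
\[
J=\rho\,|U'|^2\big(\phi_1/|U'|\big)'.
\]
Divide by $\rho|U'|^2$, which is comparable to $e^{-2\kappa r}$, and integrate over $[R,\varrho]$. By \eqref{eq:J} and $|\phi_1(R)|\le Cm$, this gives the upper bound, with $Y=|U'(\varrho)|\int_R^\varrho\rho^{-1}|U'|^{-2}dr$.

On $\partial B_\varrho\cap\{x_1\le\varrho/2\}$ we have $G\le(1-\nu/2)\varrho$. Hence \eqref{eq:pt} gives
\begin{equation}\label{eq:rear}
|\phi|\le C\Sigma_0\le Cm^{1/2+\nu/4}\quad\text{on }\partial B_\varrho\cap\{x_1\le\varrho/2\}.
\end{equation}
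On the rest of the sphere, $x_1>0$ and $\phi\ge-Cm$. This gives the lower bound.

\step{5}{Conclusion.}

By the definition of $T$, one of the following two cases holds along a subsequence.

\smallskip

{\bf Case 1:} $m=\tau$. By \eqref{eq:Sig}, $\Sigma^2\le Cm^{1+\eta}$. So \eqref{eq:phi1} yields $T^{-C}m\,e^{\kappa\varrho}\le Cm\,e^{\kappa_-(1-\nu/2)\varrho}$. This is false for large $n$.

\smallskip

{\bf Case 2:} $u(Te_1)=2\e_0$. For a large fixed $R_1$, the function $e^{-\kappa_+|x-Te_1|}-e^{-\kappa_+T}$ satisfies $\cM(D^2w)\ge Vw$ in $R_1\le|x-Te_1|\le T$. By Lemma \ref{le:basic}(i) and the Harnack inequality, $u\ge c$ on $|x-Te_1|=R_1$. At the point $x^+=(T-\varrho)e_1$, comparison gives
\[
u(x^+)\ge c\,e^{-\kappa_+\varrho}\ge c\,m^{1/2}.
\]
On the other hand, $|\tilde U(x^+)|\le Ce^{-\kappa_-(T-\varrho)}=Cm^{(1+\eta)/2}$. Thus $\phi(x^+)\ge cm^{1/2}$.

Apply the Harnack inequality to $\phi+Cm$ along the segment from $x^+$ to $\varrho e_1$, which has length $\eta T$. By \eqref{eq:q}, the Harnack constant on each unit ball depends only on $N,\lambda,\Lambda$. We obtain
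\[
\Sigma\ge m^{1/2+C_1\eta},\qquad C_1=C_1(N,\lambda,\Lambda).
\]
We choose $\eta<1/10$ with $C_1\eta<\min\{\nu,\theta\}/8$. By \eqref{eq:rear}, the maximum of $\phi$ on $\partial B_\varrho$ is then attained where $x_1>\varrho/2$. By the Harnack inequality, $\phi\ge c\Sigma$ on the unit ball around that point. Using \eqref{eq:rear} and $\phi\ge-Cm$ again, we get
\[
\phi_1(\varrho)\ge c\,\varrho^{1-N}\Sigma-Cm^{1/2+\nu/4}\ge T^{-C}\Sigma .
\]
But \eqref{eq:phi1} and \eqref{eq:Sig} give
\[
\phi_1(\varrho)\le T^C\big(m^{1/2+\theta/4}+m^{\eta/2}\Sigma\big)\le T^C\big(m^{\theta/8}+m^{\eta/2}\big)\Sigma .
\]
These two inequalities are incompatible for large $n$. The proof is complete. \qed

\appendix
\section{Proof of Proposition \ref{pr:U}}\label{s:A}

Existence and uniqueness for the constant potential were studied in \cite{FQ04} and \cite{FQT}, and we claim no novelty for them. We give a proof because we need (i)--(iii) in every dimension $N\ge2$. Steps 3 and 4 follow Kwong's method \cite{Kw}.

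By moving planes \cite{DS}, every solution is radial about some point, and $u'<0$ for $r>0$. Its maximum exceeds $1$ by the strong maximum principle. So we consider
\[
\fm(u'')=h:=u-u^p-bu'/r,\qquad u(0)=d>1,\quad u'(0)=0 .
\]
Near $r=0$ we have $u''<0$, and the equation is $\beta\Delta u=u-u^p$. Let $(0,R_d)$ be the maximal interval on which $u>0>u'$. Define
\[
\mathcal N=\{d:R_d<\infty,\ u(R_d)=0\},\qquad\mathcal G=\{d:R_d=\infty,\ u(\infty)=0\}.
\]
If $d\in\mathcal N$, then $u'(R_d)<0$, so $\mathcal N$ is open. If $d\in\mathcal G$, then $\alpha u''+bu'/r=(1-u^{p-1})u$ for large $r$. Standard linear asymptotics give (ii), and $-u'/u\to\kappa$.

In Steps 1--3 we assume $d\in\mathcal N\cup\mathcal G$. Then $X:=-ru'/u\to\infty$ as $r\to R_d$. Steps 1 and 2 are valid for all $p>1$ and $b\ge0$, and hence in every dimension.

\step{1}{$X'>0$ in $(0,R_d)$.}

Let $Y=r^2(u^{p-1}-1)$, and let a dot denote $r\,d/dr$. Then
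\begin{gather*}
\dot X=g(X,Y):=X+X^2-\fm^{-1}(bX-Y),\\
\dot Y=(2-(p-1)X)Y-(p-1)Xr^2 .
\end{gather*}
The function $g$ is strictly increasing in $Y$, and it is smooth near its zeros with $X>0$. For small $r$, $\dot X>0$. Suppose that $\dot X$ first vanishes at $r_1$, and put $X_1=X(r_1)$. At $r_1$ we have $\ddot X=\dot Y/\alpha\le0$. Equality would give $\ddot Y<0$ and $\dddot X<0$, which contradicts $\dot X>0$ before $r_1$. Hence $\dot Y(r_1)<0$.

On $(0,r_1]$ write $Y=\Upsilon(X)$. Just after $r_1$ we have $X<X_1$ and $g<0$. So the orbit enters the set $\{0<X<X_1,\ Y<\Upsilon(X)\}$. Since $X\to\infty$, it reaches the boundary of this set at a first $r_2>r_1$. There are three possibilities.

If $X=X_1$ and $Y<\Upsilon(X_1)$ at $r_2$, then $\dot X<0$, which is impossible. If $X<X_1$ and $Y=\Upsilon(X)$, then $\dot X$ has the same value as at the earlier passage through this point, while $\dot Y$ is smaller because $r$ is larger. So $Y-\Upsilon(X)$ has negative derivative at $r_2$, which is also impossible. In the remaining case the orbit is at the corner, and $\dot Y(r_2)<\dot Y(r_1)<0$. Just before $r_2$ we then have $0<g(X,Y)<g(X,\Upsilon(X))$, and so $dY/dX<\Upsilon'(X)$. Thus the positive quantity $\Upsilon(X)-Y$ is increasing and cannot vanish at $r_2$. This proves Step 1.

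\step{2}{$h$ has exactly one zero, and $h'>0$ there.}

Differentiating $h$ and using $u^{p-1}-1=bX/r^2-h/u$, we find
\[
h'=k(r)h+\frac{|u'|}{r^2}\big(pbX+(p-1)r^2-b\big),
\]
where $k$ is locally bounded in $(0,R_d)$. The expression in parentheses is strictly increasing by Step 1. Since $h<0$ near $0$ and $h>0$ where $u\le1$, the claim follows by an integrating factor. This proves (i).

\medskip

By Step 2, $u$ is $C^1$ in $d$. The function $w=\partial_du$ satisfies $w(0)=1$ and
\[
Lw:=aw''+bw'/r+(pu^{p-1}-1)w=0,
\]
where $a$ and the weight $\rho$ are defined from the zero of $h$ as in Section \ref{s:pre}. Direct computation gives $Lu=(p-1)u^p$ and $L(ru')=2(u-u^p)$. For any $v$,
\begin{equation}\label{eq:wr}
\big(\rho(wv'-vw')\big)'=\frac\rho a\,w\,Lv .
\end{equation}

\step{3}{If $d\in\mathcal N$, then $w(R_d)<0$. If $d\in\mathcal G$, then $w<0$ and $w'<0$ for large $r$.}

Suppose that $w>0$ in $(0,R_d)$. By \eqref{eq:wr}, $\rho(wu'-uw')$ is positive and increasing. For $d\in\mathcal N$ this is false at $R_d$. For $d\in\mathcal G$ it gives $w\le Cu$, so this Wronskian tends to $0$, again a contradiction.

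Let $r_1$ be the first zero of $w$, and set $v=ru'+\frac{2}{p-1}(1-u(r_1)^{1-p})u$. Then
\[
Lv=2u\big(1-(u/u(r_1))^{p-1}\big).
\]
Thus $wLv<0$ on both sides of $r_1$, up to the next zero of $w$. By \eqref{eq:wr}, the function $\mathcal W=\rho(wv'-vw')$ is negative and decreasing up to that zero. At $r_1$ this gives $v(r_1)<0$. By Step 1, $v<0$ from $r_1$ on, including at $R_d$ when it is finite. At a second zero of $w$ we would have $\mathcal W>0$, so there is none.

If $d\in\mathcal G$, then $pu^{p-1}-1\le-1/2$ for large $r$. So either $w'<0$ eventually, or $w$ and $w'$ decay exponentially. The latter would give $\mathcal W\to0$, which is impossible. This proves Step 3 and (iii).

\step{4}{$\mathcal G$ consists of exactly one point.}

Let $d\in\mathcal G$, and let $d'>d$ be close to $d$. By Step 3, $z=u_d-u_{d'}$ and $z'$ are positive at some large radius. The equation for $z$ keeps $z'>0$ from there on, as long as $u_{d'}>0$. Hence $d'\in\mathcal N$.

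On $\mathcal N$, the function $R_d$ has derivative $-w(R_d)/u'(R_d)<0$. A limit $d>1$ of points of $\mathcal N$ with bounded $R_d$ belongs to $\mathcal N$. Indeed, the limit solution is nonincreasing and vanishes at a finite radius, and an earlier zero of $u'$ at some $r>0$ would force $u\equiv1$. Consequently $(d,\infty)\subset\mathcal N$ for each $d\in\mathcal G$, which proves uniqueness.

As $d\to\infty$, the functions $d^{-1}u_d(d^{(1-p)/2}r)$ converge to a decreasing radial solution of $\cM(D^2v)+v^p=0$. By (L), it crosses zero. So $\mathcal N\ne\emptyset$.

Let $d\in\mathcal N$. Where $u\le1$ we have $\alpha u''\ge u-u^p$. Hence $\alpha u'^2\ge2\int_0^1(t-t^p)\,dt$ at the point where $u=1$. Where $u\ge1$, the quantity
\[
\frac\lambda2u'^2+\int_1^u(t^p-t)\,dt
\]
is nonincreasing. It is therefore bounded below there by a positive constant independent of $d$. This shows that $d_*=\inf\mathcal N>1$, and the bound passes to $u_{d_*}$. Since $d_*\notin\mathcal N$, the solution $u_{d_*}$ is positive and decreasing on $(0,\infty)$. Its limit is $0$ or $1$, and the bound excludes $1$. Thus $d_*\in\mathcal G$. \qed

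\end{document}
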